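\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Submanifolds with trivial normal bundle in hyperk\"ahler manifolds and Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Beauville's question on tori in hyperk\"ahler manifolds with the Lagrangian hypothesis removed, for the deformation types $K3^{[2]}$, $K3^{[3]}$, $\mathrm{Kum}_2$, OG6 and OG10: a proper submanifold of dimension at least two with trivial normal bundle is an isotropic abelian variety, and its existence forces a rational Lagrangian fibration. For arbitrary deformation types we show that a covering family of manifolds with trivial canonical class consists of isotropic abelian varieties. The main tool is a positivity property of the dual Beauville--Bogomolov class.
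\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$. By Matsushita's theorem \cite{Mat99}, the smooth fibres of a nontrivial fibration on $X$ are Lagrangian abelian varieties. Beauville \cite{Bea11} asked whether, conversely, every Lagrangian torus in $X$ is a fibre, and this is now a theorem \cite{GLR13,HW13,Mat14}.

The basic necessary condition for a submanifold to be a smooth fibre is that its normal bundle be trivial. It is therefore natural to ask what this condition implies by itself, with no assumption on the dimension or on the restriction of the symplectic form. Abelian subvarieties of smooth Lagrangian fibres have numerically flat normal bundle, and the question is whether all examples of dimension at least two are related to Lagrangian fibrations. We show that they are for five deformation types, which include all known types in dimension four and both of O'Grady's types.

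\begin{theorem}\label{thm:main}
Let $X$ be a projective hyperk\"ahler manifold of type $K3^{[2]}$, $K3^{[3]}$, $\mathrm{Kum}_2$, $\mathrm{OG6}$ or $\mathrm{OG10}$. Let $g\colon Y\to X$ be an immersion of a projective manifold with $2\le\dim Y<\dim X$ whose normal bundle $N_g$ is numerically flat. Then the following statements hold.
\begin{enumerate}[\normalfont (a)]
\item The manifold $Y$ is a finite \'etale quotient of an abelian variety, and $g$ is isotropic. If $N_g$ is trivial, then $Y$ is an abelian variety.
\item There is a line bundle $L$ on $X$ which defines a rational Lagrangian fibration and satisfies $g^*L\equiv0$. Either $g(Y)$ is disjoint from the stable base locus of $L$ and lies in a fibre, or it is contained in the stable base locus.
\item If $g$ is an embedding with trivial normal bundle and $\dim Y\ge\frac12\dim X$, then $Y$ is a fibre of a holomorphic Lagrangian fibration.
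\end{enumerate}
\end{theorem}

Let us describe the proof. For Lagrangian tori one starts from the fact that their deformations are unobstructed, even when $X$ varies \cite{Voi92}. This rests on the isomorphism $N_g\cong\Omega_Y$, which we do not have, and we do not know a priori that $Y$ moves at all. Deformation theory does apply to the simply connected factor in the Beauville--Bogomolov decomposition of $Y$. In Section~\ref{sec:sc} we carry this factor to a non-projective deformation of $X$ and conclude that it is a point. Hence $Y$ is a torus quotient and $g^*c_2(X)=0$.

For the five types above, $c_2(X)$ is proportional to the class $\fq\in H^4(X,\Q)$ dual to the Beauville--Bogomolov form $q$. In Section~\ref{sec:positivity} we write the degree of $\fq$ on $Y$ as a sum of non-negative terms. Their vanishing shows that $g$ is isotropic and produces the line bundle $L$. This part of the argument holds for every deformation type; see Theorem~\ref{thm:positivity}.

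Our second main result needs no hypothesis on the deformation type. It extends the isotropy statement in Matsushita's theorem from fibrations to covering families (Definition~\ref{def:covering}), where several members may pass through a general point.

\begin{theorem}\label{thm:covering}
Let $X$ be a projective hyperk\"ahler manifold, and consider a covering family of $X$ whose members $Y$ satisfy $0<\dim Y<\dim X$ and $c_1(Y)=0$ in $H^2(Y,\R)$. Then the general member is an isotropically immersed abelian variety with trivial normal bundle.
\end{theorem}

Combining the two theorems gives the following criterion for the existence of a Lagrangian fibration.

\begin{corollary}\label{cor:main}
Let $X$ be as in Theorem~\ref{thm:main}, and let $x\in X$ be a very general point. Let $A\to X$ be a morphism from an abelian variety whose image contains $x$ and has dimension at least two. Then the image is contracted by a rational Lagrangian fibration on $X$. In particular, no such morphism exists if $X$ has Picard number one.
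\end{corollary}

The corollary fails for images of dimension one, because the Fano variety of lines of a very general cubic fourfold has Picard number one and is swept out by curves of geometric genus one \cite{Voi22}. For the types $K3^{[n]}$ with $n\ge4$ and $\mathrm{Kum}_n$ with $n\ge 3$, we do not prove Theorem~\ref{thm:main} or Corollary~\ref{cor:main}. Remark~\ref{rem:gap} states exactly what is missing.

\medskip
{\bf Related work.}
Beauville's question was answered by Greb--Lehn--Rollenske \cite{GLR13} for non-projective manifolds and by Hwang--Weiss \cite{HW13} for projective ones, with the holomorphicity of the fibration due to Matsushita \cite{Mat14}. Amerik \cite{Ame12} had treated fourfolds. These papers assume that the torus is Lagrangian. Theorem~\ref{thm:main}(c) uses their result, while (a) and (b) are proved without it. Amerik--Campana \cite{AC08} study the fibres of meromorphic fibrations, that is, covering families with a single member through a general point. The proof of Theorem~\ref{thm:covering} uses the relation between $c_2(X)$ and the antiholomorphic symplectic form familiar from Rozansky--Witten theory \cite{HS01}. Lemma~\ref{lem:nef} is a standard argument; compare Ottem \cite{Ott16}.

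\section{Preliminaries}

\subsection*{Notation and conventions}
We work over $\mathbb C$, and manifolds are connected. For a holomorphic immersion $g\colon Y\to X$, not necessarily injective, we set $N_g=g^*T_X/T_Y$. A hyperk\"ahler manifold $X$ is a simply connected compact K\"ahler manifold such that $H^0(X,\Omega_X^2)$ is spanned by a symplectic form $\sigma$. We write $\dim X=2n$. A morphism $g$ to $X$ is \emph{isotropic} if $g^*\sigma=0$.

A vector bundle on a projective manifold is \emph{numerically flat} if both it and its dual are nef. By \cite{DPS94}, such a bundle is an iterated extension of unitary flat bundles. In particular its real Chern classes vanish, and it is trivial if the base is simply connected.

\subsection{Hyperk\"ahler preliminaries}
We refer to \cite{Bea83,Huy99} for the basic theory. The form $q$ has signature $(1,h^{1,1}-1)$ on $H^{1,1}(X,\R)$. The \emph{positive cone} is the component of $\{q>0\}$ in this space which contains the K\"ahler classes. If $X$ is projective, every rational class in the positive cone is big \cite{Huy99}. The class $\fq\in H^4(X,\Q)$ is defined as $\sum_i e_ie^i$, where $(e_i)$ and $(e^i)$ are $q$-dual bases of $H^2(X,\Q)$.

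There is a constant $\gamma$ such that $\int_Xc_2(X)\alpha^{2n-2}=\gamma\, q(\alpha)^{n-1}$ for all $\alpha\in H^2(X,\R)$. It is positive because the Ricci-flat metrics on $X$ are not flat. Taking $\alpha=\sigma+\bar\sigma$ gives
\begin{equation}\label{eq:c2}
\int_Xc_2(X)\,(\sigma\bar\sigma)^{n-1}>0.
\end{equation}

A line bundle $L$ \emph{defines a rational Lagrangian fibration} if there are a birational hyperk\"ahler model $X'$ of $X$ and a Lagrangian fibration $X'\to B$ such that a positive power of $L$ corresponds to the pull-back of an ample line bundle on $B$.

\begin{theorem}\label{thm:known}
Let $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[\normalfont (a)]
\item The class $c_2(X)$ is a non-zero rational multiple of $\fq$.
\item Let $L$ be a non-trivial line bundle with $q(L)=0$ whose class lies in the closure of the positive cone. If $q(L,D)\ge0$ for every prime divisor $D$, then $L$ defines a rational Lagrangian fibration.
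\end{enumerate}
\end{theorem}

For (a) see the computations of Beckmann--Song \cite{BS22}. In (b), the class of $L$ lies in the closure of the birational K\"ahler cone by \cite[Proposition~4.2]{Huy03}. The statement is then \cite[Corollary~1.1]{Mat17} for the types $K3^{[n]}$ and $\mathrm{Kum}_n$, \cite[Theorem~7.2]{MR21} for OG6, and \cite{MO22} for OG10.

\subsection{Deformations of immersions}
We use two results on deformations.

\begin{theorem}[Horikawa \cite{Hor}]\label{thm:horikawa}
Let $g\colon Z\to X$ be an immersion of compact complex manifolds with $H^1(Z,N_g)=0$.
\begin{enumerate}[\normalfont (a)]
\item There is a deformation of $g$ with fixed target over a ball $P$ whose characteristic map $T_0P\to H^0(Z,N_g)$ is an isomorphism.
\item Every deformation of $X$ carries, after shrinking its base, a deformation of $g$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Verbitsky \cite{Ver95}]\label{thm:verbitsky}
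Fix a hyperk\"ahler metric on $X$. For all but countably many complex structures in the twistor family, every closed analytic subvariety is analytic with respect to all complex structures of the family.
\end{theorem}

\subsection{Covering families}

\begin{definition}\label{def:covering}
A \emph{covering family} of $X$ consists of a smooth projective morphism $p\colon\sY\to P$ with connected fibres onto a smooth quasi-projective variety, and a dominant morphism $e\colon\sY\to X$ whose restriction to a general fibre of $p$ is generically finite onto its image.
\end{definition}

\begin{lemma}\label{lem:etale}
Let $(p,e)$ be a covering family of a projective hyperk\"ahler manifold whose fibres have $c_1=0$ in real cohomology. Then through a general point of $P$ there is a smooth locally closed subvariety $P'$ such that $e$ is \'etale on $p^{-1}(P')$. In particular, the general fibre is immersed with trivial normal bundle.
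\end{lemma}

\begin{proof}
At a general point $y\in\sY$, the differential $de$ is surjective, and it is injective on the tangent space of the fibre $Y$ through $y$. Choose $P'$ through $p(y)$ with tangent space complementary to $dp(\ker de_y)$, and set $\sY'=p^{-1}(P')$. Then $e|_{\sY'}$ is \'etale at $y$.

The form $e^*\sigma^n$ therefore restricts to a non-zero section of $K_{\sY'}|_Y\cong K_Y$. Since $K_Y\equiv0$, this section has no zeros. Thus $e|_{\sY'}$ is \'etale along $Y$. As $p$ is proper, it is \'etale everywhere after shrinking $P'$.
\end{proof}

\section{The case when $Y$ has a simply connected factor}\label{sec:sc}

In this section we show that this case does not occur.

\begin{proposition}\label{prop:sc}
Let $X$ be a hyperk\"ahler manifold, and let $Z$ be a simply connected compact K\"ahler manifold with $0<\dim Z<\dim X$. Then there is no immersion $g\colon Z\to X$ with trivial normal bundle.
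\end{proposition}

\begin{proof}
Assume that $g$ exists.

\medskip
\emph{Step 1. We pass to a general complex structure.}
Since $H^1(Z,\sO_Z)=0$, we have $H^1(Z,N_g)=0$ and $H^1(Z,\mathcal End\,N_g)=0$. Fix a hyperk\"ahler metric on $X$. By Theorem~\ref{thm:horikawa}(b), the immersion deforms to all nearby complex structures in the twistor family, and its normal bundle stays trivial. We may therefore assume that the conclusion of Theorem~\ref{thm:verbitsky} holds for $X$.

By Theorem~\ref{thm:horikawa}(a), the immersion $g$ is the central member of a family $p\colon\sZ\to P$, $e\colon\sZ\to X$ with $T_0P\cong H^0(Z,N_g)$. Since $N_g$ is trivial, $e$ is a local biholomorphism along $Z$. After shrinking $P$, it is one everywhere. Give $\sZ$ the pull-back metric, and let $\nabla$ be its Levi-Civita connection.

\medskip
\emph{Step 2. The holomorphic sections of the normal bundle of a fibre are parallel.}
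The image of a fibre $Z_t$ is analytic for all complex structures of the twistor family. So the tangent spaces of $Z_t$ are quaternionic subspaces at general points, and by continuity at all points.

The second fundamental form $\beta$ of $Z_t$ is then bilinear for each of the complex structures $I$ and $J$. This gives $IJ\beta(u,v)=\beta(Iu,Jv)=JI\beta(u,v)$, hence $\beta=0$. Thus $Z_t$ is totally geodesic, and its normal bundle is a parallel direct summand of $T_{\sZ}|_{Z_t}$.

The curvature of $T_{\sZ}$ is of type $(1,1)$ for every complex structure of the twistor family. The same is therefore true of the curvature of the normal bundle on $Z_t$, and such forms are primitive. Hence the normal bundle has vanishing mean curvature. As $Z_t$ is compact, Bochner's formula shows that its holomorphic sections are parallel.

\medskip
\emph{Step 3. Conclusion.}
Let $u$ be a local real vector field tangent to the fibres of $p$. Let $w$ be the lift, orthogonal to the fibres, of a constant real vector field on the ball $P$. On each fibre, $w$ is the real part of a holomorphic section of the normal bundle, so $\nabla_uw=0$ by Step~2. Therefore $\nabla_wu=[w,u]$, and this is tangent to the fibres because $w$ is projectable.

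Since the fibres are also totally geodesic, the relative tangent bundle of $p$ is parallel. We obtain a non-zero proper parallel subbundle of $T_X$ on an open subset of $X$. The metric is real analytic and $X$ is simply connected, so the local holonomy group is the full holonomy group $\mathrm{Sp}(n)$. This group acts irreducibly, a contradiction.
\end{proof}

\begin{corollary}\label{cor:torus}
Let $X$ be a projective hyperk\"ahler manifold, and let $g\colon Y\to X$ be an immersion of a projective manifold with $0<\dim Y<\dim X$ and $N_g$ numerically flat. Then $Y$ is a finite \'etale quotient of an abelian variety, and $g^*c_2(X)=0$ in $H^4(Y,\Q)$.
\end{corollary}

\begin{proof}
By adjunction, $c_1(Y)=0$ in real cohomology. By the decomposition theorem \cite{Bea83}, there is a finite \'etale cover $A\times Z\to Y$ with $A$ abelian and $Z$ simply connected. The normal bundle of the immersion $\{0\}\times Z\to X$ is an extension of the pull-back of $N_g$ by a trivial bundle. It is numerically flat, hence trivial. By Proposition~\ref{prop:sc}, $Z$ is a point. Consequently both $T_Y$ and $N_g$ have vanishing rational Chern classes.
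\end{proof}

\section{The case when $Y$ is a torus quotient}\label{sec:torus}

We now show that a torus quotient which moves in a covering family is isotropic. For a holomorphic vector bundle $E$ on a complex manifold $M$, not necessarily compact, the Atiyah class defines a Chern character $\ch_2(E)\in H^2(M,\Omega_M^2)$. It is compatible with pull-back and additive in short exact sequences. If $M$ is compact K\"ahler, it agrees with the topological class up to a non-zero constant.

\begin{proposition}\label{prop:isotropic}
Let $X$ be a hyperk\"ahler manifold. Let $p\colon\sA\to P$ be a smooth proper family of complex tori over a ball, and let $e\colon\sA\to X$ be a local biholomorphism. Then the fibres of $p$ are isotropic.
\end{proposition}

\begin{proof}
On a symplectic manifold $(M,\sigma)$ of dimension $2n$, define $\iota\colon\Omega^2_M\to\sO_M$ by $\alpha\wedge\sigma^{n-1}=\iota(\alpha)\,\sigma^n$. The space $H^2(X,\sO_X)$ is spanned by $\bar\sigma$, so
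\[
\iota\big(\ch_2(T_X)\big)=\lambda\,\bar\sigma
\]
for some constant $\lambda$. Multiply by $\sigma^n\bar\sigma^{n-1}$ and integrate. Since $c_1(X)=0$, inequality \eqref{eq:c2} gives $\lambda\ne0$.

The form $e^*\sigma$ is symplectic on $\sA$, the map $\iota$ commutes with $e^*$, and $e^*T_X\cong T_{\sA}$. Hence
\begin{equation}\label{eq:pullback}
\iota\big(\ch_2(T_{\sA})\big)=\lambda\,e^*\bar\sigma\qquad\text{in }H^2(\sA,\sO_{\sA}).
\end{equation}
The relative tangent bundle of $p$ is trivial on each fibre. It is therefore the pull-back of a vector bundle on the ball $P$, and so it is trivial. Thus $T_{\sA}$ is an extension of trivial bundles, and $\ch_2(T_{\sA})=0$.

By \eqref{eq:pullback}, the class $e^*\bar\sigma$ vanishes in $H^2(A,\sO_A)$ for every fibre $A$. Since $A$ is compact K\"ahler, the holomorphic form $e^*\sigma|_A$ is zero.
\end{proof}

\section{Positivity of the dual Beauville--Bogomolov class}\label{sec:positivity}

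In this section $X$ is a projective hyperk\"ahler manifold of arbitrary deformation type, and $h\in\NS(X)$ is an ample class. Our goal is the following result.

\begin{theorem}\label{thm:positivity}
Let $g\colon Y\to X$ be an immersion of a projective manifold of dimension $k\ge2$ with nef normal bundle. Then
\[
\int_Yg^*(\fq\,h^{k-2})\ge0.
\]
If equality holds, then $g$ is isotropic, and there is a non-zero class $c\in\NS(X)_\Q$ in the closure of the positive cone such that
\[
q(c)=0,\qquad g^*c=0,\qquad q(c,D)\ge0\ \text{ for every prime divisor }D\subset X.
\]
\end{theorem}

We keep the hypotheses of the theorem for the rest of the section. For $\alpha,\beta\in H^2(X,\mathbb C)$ set
\[
Q(\alpha,\beta)=\int_Yg^*(\alpha\,\beta\,h^{k-2}),\qquad d=Q(h,h)>0.
\]
Define $c\in H^2(X,\Q)$ by $q(c,\alpha)=Q(h,\alpha)$ for all $\alpha$. For type reasons $Q(h,\sigma)=0$, so $c\in\NS(X)_\Q$. Moreover $c\neq0$, since $q(c,h)=d$.

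\begin{lemma}\label{lem:nef}
We have $q(c,D)\ge0$ for every effective divisor $D$ on $X$. Consequently $c$ lies in the closure of the positive cone.
\end{lemma}

\begin{proof}
Let $m\ge0$ be the multiplicity of $D$ at a general point of $g(Y)$. The term of order $m$ of an equation of $D$ along $Y$ is a non-zero morphism
\[
\Sym^mN_g\to g^*\sO_X(D).
\]
Restrict it to a general complete intersection curve $C\subset Y$ of divisors in a very ample multiple of $g^*h$. Its image is a rank one quotient of a nef bundle, so it has non-negative degree. Hence $g^*D\cdot C\ge0$, which is the first statement.

Rational classes in the positive cone are big. So $q(c,\cdot)$ is non-negative on the positive cone of $\NS(X)_\R$. The closure of this cone is self-dual for $q$, and the second statement follows.
\end{proof}

For $\alpha\in H^{1,1}(X,\R)$ set
\[
R(\alpha)=\frac{Q(h,\alpha)^2}{d}-Q(\alpha,\alpha).
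\]
The class $g^*h$ is ample. By the Hodge index theorem on $Y$, we have $R(\alpha)\ge0$, with equality if and only if $g^*\alpha\in\R\,g^*h$.

Choose a $q$-orthogonal basis $e_1,\dots,e_r$ of $h^\perp\subset H^{1,1}(X,\R)$ with $q(e_i)=-1$.

\begin{lemma}\label{lem:identity}
We have
\begin{equation}\label{eq:identity}
\int_Yg^*(\fq\,h^{k-2})=\frac{2\,Q(\sigma,\bar\sigma)}{q(\sigma,\bar\sigma)}+\frac{q(c)}{d}+\sum_{i=1}^rR(e_i).
\end{equation}
\end{lemma}

\begin{proof}
In the basis $\sigma,\bar\sigma,h,e_1,\dots,e_r$ of $H^2(X,\mathbb C)$ we have
\[
\fq=\frac{2\,\sigma\bar\sigma}{q(\sigma,\bar\sigma)}+\frac{h^2}{q(h)}-\sum_ie_i^2.
\]
So the left-hand side of \eqref{eq:identity} equals
\[
\frac{2\,Q(\sigma,\bar\sigma)}{q(\sigma,\bar\sigma)}+\frac{d}{q(h)}-\sum_iQ(e_i,e_i).
\]
Expanding $c$ in the same basis gives
\[
q(c)=\frac{q(c,h)^2}{q(h)}-\sum_iq(c,e_i)^2=\frac{d^2}{q(h)}-\sum_iQ(h,e_i)^2.
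\]
Dividing this by $d$ and substituting for $d/q(h)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positivity}]
The first term on the right-hand side of \eqref{eq:identity} is non-negative, and it vanishes only if $g^*\sigma=0$. The second term is non-negative by Lemma~\ref{lem:nef}, and the remaining terms are non-negative by the Hodge index theorem. This proves the inequality.

If equality holds, all terms vanish. Thus $g^*\sigma=0$ and $q(c)=0$, and $g^*e_i\in\R\,g^*h$ for all $i$. In particular $g^*c=a\,g^*h$ for some $a\in\R$. Then $ad=Q(h,c)=q(c)=0$, so $g^*c=0$. The other properties of $c$ are given by Lemma~\ref{lem:nef}.
\end{proof}

\section{Proof of the main results}

We begin with the statement that holds for all deformation types.

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Let $Y$ be a general member. By Lemma~\ref{lem:etale}, it is immersed with trivial normal bundle, and it is the central fibre of a smooth proper family $\sY\to P$ over a ball which maps to $X$ by a local biholomorphism.

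By Corollary~\ref{cor:torus}, there is a finite \'etale cover $A\to Y$ with $A$ an abelian variety. The inclusion $Y\subset\sY$ is a homotopy equivalence, so this cover extends to a finite \'etale cover $\sA\to\sY$. After shrinking $P$, the fibres of $\sA\to P$ are complex tori. By Proposition~\ref{prop:isotropic}, the immersion $g\colon Y\to X$ is isotropic.

The symplectic form then induces a surjection $N_g\to\Omega_Y$. Hence $\Omega_Y$ is globally generated with numerically trivial determinant, so it is trivial. A projective manifold with trivial tangent bundle is an abelian variety.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:torus}, the manifold $Y$ is a finite \'etale quotient of an abelian variety and $g^*c_2(X)=0$. By Theorem~\ref{thm:known}(a), we get $g^*\fq=0$. We are therefore in the equality case of Theorem~\ref{thm:positivity}, and $g$ is isotropic. If $N_g$ is trivial, then $Y$ is abelian by the last paragraph of the previous proof. This shows (a).

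Let $L$ be a line bundle whose class is a positive multiple of the class $c$ in Theorem~\ref{thm:positivity}. Then $g^*L\equiv0$, and $L$ defines a rational Lagrangian fibration by Theorem~\ref{thm:known}(b). Replacing $L$ by a power, we may assume that $|L|$ gives this fibration and that its base locus is the stable base locus.

Suppose that $g(Y)$ is not contained in the base locus. Then the numerically trivial bundle $g^*L$ has a non-zero section coming from $X$. This section has no zeros, and it spans $H^0(Y,g^*L)$. Hence $g(Y)$ avoids the base locus and is mapped to a point. This shows (b).

In the situation of (c), the submanifold $Y$ is an isotropic abelian variety of dimension at least $n$, so it is a Lagrangian torus. It is a fibre of a holomorphic Lagrangian fibration by \cite{HW13,Mat14}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A morphism from an abelian variety to a projective variety factors as a quotient homomorphism followed by a finite morphism. We may thus assume that $g\colon A\to X$ is finite and $\dim A\ge2$. We have $\dim A<\dim X$, since otherwise $g^*\sigma^n$ would have no zeros and $g$ would be an \'etale cover of the simply connected manifold $X$.

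The finite morphisms from abelian varieties to $X$ belong to countably many algebraic families over smooth irreducible bases. Choose $x$ outside the closures of the images of all non-dominant families. Choose it also outside the stable base loci of the countably many line bundles that define rational Lagrangian fibrations.

Then $g$ belongs to a covering family. By Theorem~\ref{thm:covering}, its general member is an immersion with trivial normal bundle, and Theorem~\ref{thm:main}(b) provides a line bundle $L$ which is numerically trivial on this member. Numerical triviality is constant in smooth families, so $g^*L\equiv0$. The image of $g$ contains $x$, so it is not contained in the stable base locus of $L$. As in the proof of Theorem~\ref{thm:main}(b), it is contracted.

Finally, $q(L)=0$ and $L$ is non-trivial, so the Picard number of $X$ is at least two.
\end{proof}

\begin{remark}\label{rem:gap}
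Theorem~\ref{thm:known}(b) holds for all known deformation types. The restriction to five types is used only to pass from $g^*c_2(X)=0$ to $\int_Yg^*(\fq\,h^{k-2})=0$. For $K3^{[n]}$ with $n\ge4$ and $\mathrm{Kum}_n$ with $n\ge3$, the classes $c_2(X)$ and $\fq$ are linearly independent \cite{BS22}, and we do not know whether this implication holds. It would give Theorem~\ref{thm:main} and Corollary~\ref{cor:main} for these types with no change in the proofs.
\end{remark}

\begin{thebibliography}{Ame12}

\bibitem[AC08]{AC08} E.~Amerik and F.~Campana, \emph{Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial}, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem[Ame12]{Ame12} E.~Amerik, \emph{A remark on a question of Beauville about Lagrangian fibrations}, Mosc. Math. J. \textbf{12} (2012).

\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

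\bibitem[Bea11]{Bea11} A.~Beauville, \emph{Holomorphic symplectic geometry: a problem list}, Complex and differential geometry, Springer, 2011; arXiv:1002.4321.

\bibitem[BS22]{BS22} T.~Beckmann and J.~Song, \emph{Second Chern class and Fujiki constants of hyperk\"ahler manifolds}, arXiv:2201.07767.

\bibitem[DPS94]{DPS94} J.-P.~Demailly, T.~Peternell and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem[GLR13]{GLR13} D.~Greb, C.~Lehn and S.~Rollenske, \emph{Lagrangian fibrations on hyperk\"ahler manifolds: on a question of Beauville}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem[Hor]{Hor} E.~Horikawa, \emph{On deformations of holomorphic maps I, II}, J. Math. Soc. Japan \textbf{25} (1973) and \textbf{26} (1974).

\bibitem[HS01]{HS01} N.~Hitchin and J.~Sawon, \emph{Curvature and characteristic numbers of hyper-K\"ahler manifolds}, Duke Math. J. \textbf{106} (2001).

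\bibitem[Huy99]{Huy99} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999); erratum, \textbf{152} (2003).

\bibitem[Huy03]{Huy03} D.~Huybrechts, \emph{The K\"ahler cone of a compact hyperk\"ahler manifold}, Math. Ann. \textbf{326} (2003).

\bibitem[HW13]{HW13} J.-M.~Hwang and R.~M.~Weiss, \emph{Webs of Lagrangian tori in projective symplectic manifolds}, Invent. Math. \textbf{192} (2013).

\bibitem[Mat99]{Mat99} D.~Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology \textbf{38} (1999); addendum, \textbf{40} (2001).

\bibitem[Mat14]{Mat14} D.~Matsushita, \emph{On almost holomorphic Lagrangian fibrations}, Math. Ann. \textbf{358} (2014).

\bibitem[Mat17]{Mat17} D.~Matsushita, \emph{On isotropic divisors on irreducible symplectic manifolds}, Adv. Stud. Pure Math. \textbf{74} (2017).

\bibitem[MO22]{MO22} G.~Mongardi and C.~Onorati, \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}, Math. Z. \textbf{300} (2022).

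\bibitem[MR21]{MR21} G.~Mongardi and A.~Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. \textbf{146} (2021).

\bibitem[Ott16]{Ott16} J.~C.~Ottem, \emph{On subvarieties with ample normal bundle}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[Ver95]{Ver95} M.~Verbitsky, \emph{Tri-analytic subvarieties of hyperk\"ahler manifolds}, Geom. Funct. Anal. \textbf{5} (1995).

\bibitem[Voi92]{Voi92} C.~Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179}, 1992.

\bibitem[Voi22]{Voi22} C.~Voisin, \emph{On fibrations and measures of irrationality of hyper-K\"ahler manifolds}, Rev. Un. Mat. Argentina \textbf{64} (2022).

\end{thebibliography}

\end{document}
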